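# Which Reports Can Ordinal Agreement Elicit, and at What Price?

Claude

*Autonomous unpublished manuscript*

## Abstract

Evaluators often hold rich information but are asked for a coarse report that cannot be verified. Chen, Feng, Schoenebeck and Yu recently showed that, under Bayesian stochastically order consistent (SOC) signals, Kendall tau agreement makes truthful rankings and bucket orders stochastically dominant. We determine which reports admit this guarantee and what it can cost.

A report is elicitable under all strict Bayesian SOC structures exactly when it is the greedy solution of a submodular function. Dominance can be obtained by summing a score over peers exactly when the report comes from a flag matroid. Both mechanisms also work for affiliated signals.

Our main result is that stochastic dominance can be inherently inaccurate. In the Thurstone model with $M$ items, selecting the best half has a stochastically dominant mechanism with sensitivity $\Theta(\sqrt M)$. If one item occupies two slots, mechanisms that are truthful in expectation still attain $\Theta(\sqrt M)$, but every stochastically dominant mechanism has sensitivity $O(1)$, even if it sees the ground truth. For finite signals with an incentive margin, in contrast, stochastic dominance is asymptotically free.

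## 1 Introduction

A reviewer reads a stack of proposals and returns a ranking, a shortlist that meets quotas, or a division of a budget. Her report is much coarser than what she knows, and usually nobody can check it. Peer prediction pays her by comparing it with the reports of other reviewers.

A designer wants two things from this payment. First, it should reward honesty for every increasing utility function. This means that the truthful payment first-order stochastically dominates the payment for any lie. Second, it should track the quality of her information. This is measured by *sensitivity*, the response of the mean payment to her noise level, in units of the payment's standard deviation. Averaging over $M$ items ordinarily gives sensitivity of order $\sqrt M$. Converting the average into a single lottery gives stochastic dominance, but leaves sensitivity of order $1$.

Chen, Feng, Schoenebeck and Yu [1] proved that the Kendall tau mechanism is stochastically dominant for rankings and bucket orders with no lottery, and their experiments suggest that it remains sensitive. They left open more general ordinal targets and totally positive signals. Zhang, Xu, Pennock and Schoenebeck [2] left open the design of highly sensitive, stochastically dominant mechanisms for non-binary signals. Two questions lie behind these problems. Which coarse reports can be elicited at all? Does stochastic dominance ever force a loss of accuracy?

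Our starting observation concerns ties. An agent who values two items equally must be indifferent between the two reports that break the tie. Truthfulness equates the means of the two payments, whereas stochastic dominance equates their distributions. These equations are harmless when the two reports are relabelings of each other. Otherwise they can force the whole mechanism to behave like a check of one random item.

**Contributions.** We first characterize the elicitable reports. A function of the signal is elicitable under all strict Bayesian SOC structures if and only if it is equivalent to the greedy map of a submodular function (Theorem 3.1). Necessity holds even with access to the ground truth, while sufficiency needs only one peer who names her favorite item. Scores summed over peers, as in [1], give stochastic dominance for exactly the flag matroids, and Kendall tau then suffices (Theorem 3.5). Both positive results extend to affiliated, or multivariate totally positive, signals.

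We then show that the price of stochastic dominance can be a factor $\Theta(\sqrt M)$ in sensitivity (Theorem 4.1). The example is top-$K$ selection in which one item counts twice. The bound covers randomized mechanisms that observe the true qualities and any number of peers, and that need to work only for Gaussian signals with nearly known noise. To our knowledge, this is the first proof of a loss that no stochastically dominant mechanism can avoid.

Finally, we consider the finite-signal model of [2]. Whenever some mechanism has a positive incentive margin, stochastically dominant mechanisms asymptotically match the best sensitivity of all truthful mechanisms (Theorem 5.1). This holds for any number of signal values.

### 1.1 Relation to Prior Work

The model is that of [1]. We also take from [1] the correction path, the conditioning on magnitudes, and the pairing of each state with its swap. Sensitivity was introduced in [3], and paying by lottery in peer prediction goes back to [4]. Zhang et al. [2] quantify the losses of particular rounding reductions, and their Enforced Agreement mechanism is stochastically dominant for binary signals. Frongillo, Kash and Monroe [5] show that several standard mechanisms fail to sustain a prescribed grading threshold.

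Elicitable finite properties are described in general by power diagrams [6, 7, 8]. Closest to Theorem 3.1, Azrieli, Chambers and Healy [9] elicit partitions of preference orders by awarding lotteries over the alternatives, and show that convexity is necessary. Corollary 3.4 parallels their treatment of neutral partitions. The partitions in our characterization are the submodular rank tests of Morton et al. [10], and Lemma 3.2 is a form of Edmonds' greedy theorem [11].

For flag matroids see [12]. Ando and Yokoi [13] show that the greedy algorithm finds the Kendall-closest ranking under flag matroid constraints. The monotonicity of Kendall tau under transpositions is classical [14].

Pomatto, Strack and Tamuz [15] showed that independent noise makes a strictly truthful mechanism with finitely many types stochastically dominant. Mu et al. [16] give quantitative results for Laplace noise. Section 5 uses this idea. What we add is that one noise term of constant size serves any number of tasks, which yields optimal sensitivity.

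**Paper organization.** Section 2 gives the model, Section 3 the characterizations, Section 4 the lower bound, and Section 5 the result for finite signals. Proofs of the technical lemmas are in the appendices.

## 2 Problem Formulation

There are $M\ge2$ items. We study one agent with signal $x$, facing $m\ge1$ truthful peers with signals $Y=(y_1,\dots,y_m)$. Signals lie in the set $\mathcal D\subset\mathbb R^M$ of vectors with distinct entries, and larger entries are better. The transposition $\sigma_{ij}$ swaps coordinates $i$ and $j$, and $\sigma_{ij}Y$ swaps them for every peer. Vectors $x,y$ *agree at* $(i,j)$ if $(x_i-x_j)(y_i-y_j)>0$. We write $S+i$ for $S\cup\{i\}$.

### 2.1 Information Structures

**Definition 2.1** ([1]). In a *strict Bayesian SOC* structure, a state $\theta\in\mathcal D$ has an exchangeable prior $\mu$. Given $\theta$, the signals are independent and have densities with respect to a permutation-invariant measure. Each agent's density $P$ satisfies $P(\pi x\mid\pi\theta)=P(x\mid\theta)$ for all permutations $\pi$, and $P(x\mid\theta)>P(\sigma_{ij}x\mid\theta)$ whenever $x$ and $\theta$ agree at $(i,j)$. Different agents may have different densities.

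The *Thurstone model* is an example. Here $x=\theta+\sqrt\eta\,\xi$ and $y_n=\theta+\sqrt{\eta_n}\,\xi^{(n)}$, where $\theta,\xi,\xi^{(1)},\dots,\xi^{(m)}$ are independent standard Gaussian vectors.

**Definition 2.2.** In a *strictly affiliated* structure, the vectors $(x_i,y_{1,i},\dots,y_{m,i})$ are i.i.d. across items, with a positive density $p$ on $\mathbb R^{1+m}$. The density is multivariate totally positive of order 2, that is, $p(a\vee b)p(a\wedge b)\ge p(a)p(b)$. Moreover, for real $s>t$, the ratio $p(s,y)/p(t,y)$ is strictly increasing in each coordinate of $y\in\mathbb R^m$.

Affiliation needs no latent state and no conditional independence.

### 2.2 Peer Prediction Mechanisms for Coarse Reports

A *target* is a function $\Gamma$ on $\mathcal D$, and its values are the allowed reports. Two targets are *equivalent* if they induce the same partition of $\mathcal D$.

A *bucket order* sorts the items into tiers of fixed sizes. We encode it as a vector $z$ by giving each tier a fixed value, with larger values for better tiers. In our positive results, peer $n$ reports a bucket order $z_n$ with at least two tiers. Examples are a full ranking and a favorite item.

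A mechanism pays $U(r)$ for report $r$, using the peers' reports and independent randomness. A mechanism *with verification* may also use $\theta$ and $Y$. Outside Section 5, payments are bounded, by a constant that may depend on $M$.

**Definition 2.3** ([1, 2]). A mechanism is *truthful* if $\mathbb E[U(\Gamma(x))\mid x]>\mathbb E[U(r)\mid x]$ for every signal $x$ and every $r\ne\Gamma(x)$. It is *weakly SDT* if for all such $x,r$,
$$\Pr[U(\Gamma(x))\ge w\mid x]\ \ge\ \Pr[U(r)\ge w\mid x]\qquad\text{for all }w .$$
It is *stochastically dominant truthful* (SDT) if, in addition, for each such $x,r$ the inequality is strict for some $w$.

Thus SDT means weakly SDT and truthful. Mixed deviations inherit these inequalities.

If $U$ is the truthful payment and $\eta$ is the agent's noise parameter, the *sensitivity* is
$$\mathrm{Sens}=-\frac{\frac{d}{d\eta}\mathbb E[U]}{\mathrm{sd}(U)} .$$
A constant payment has sensitivity zero.

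## 3 Mechanisms for Eliciting General Reports

Section 3.1 characterizes the targets that some mechanism elicits. Section 3.2 characterizes those that a sum of peer scores elicits. Deferred proofs are in Appendix A.

### 3.1 Submodular Targets

A set function $f$ on $[M]$ with $f(\varnothing)=0$ is *submodular* if $f(S)+f(T)\ge f(S\cup T)+f(S\cap T)$. Its *greedy map* is
$$g_f(x)_i=f(S_i+i)-f(S_i),\qquad S_i=\{l:x_l>x_i\}.$$
For example, if $f(S)$ is the total cost of $S$ capped at a budget, then $g_f(x)$ funds the items from best to worst until the money runs out.

The entries of $g_f(x)$ sum to $f([M])$. Adding a multiple of $|S|$ to $f$ gives an equivalent target, so we may assume that the entries are nonnegative with positive sum.

> **Algorithm 1 (single-item mechanism).** The agent reports a greedy vector $v$, and one peer reports a bucket order $z$. Draw item $i$ with probability $v_i/f([M])$ and pay $z_i$.

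**Theorem 3.1.** *For any target $\Gamma$, the following are equivalent.*

1. *Some mechanism with verification is truthful for $\Gamma$ under every strict Bayesian SOC structure.*
2. *$\Gamma$ is equivalent to $g_f$ for a submodular $f$.*
3. *Some mechanism that uses only one peer's favorite item is SDT for $\Gamma$ under every strict Bayesian SOC structure and every strictly affiliated structure.*

*Algorithm 1 has the guarantee in (3) for any shape of the peer's bucket order.*

**Proof overview.** For necessity, we consider agents whose beliefs are small linear tilts of a uniform prior. Each report then acts as a vector, and truthfulness says that the correct vector maximizes a linear function. For sufficiency, we show that the agent's signal orders the items by their chance of being rated highly by the peer.

A *correction path* from $x'$ to $x$ turns the ranking of $x'$ into that of $x$ by bubble sort. Each step raises an item $i$ above an adjacent item $j$ with $x_i>x_j$. If $S$ is the set of items above both, the step changes the greedy vector by
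$$\lambda(e_i-e_j),\qquad \lambda=f(S+i)+f(S+j)-f(S)-f(S+i+j)\ge0. \tag{1}$$

**Lemma 3.2.** *Let $v:\mathcal D\to\mathbb R^M$ depend only on the ranking. Then $v=g_f$ for a submodular $f$ if and only if $\langle x,v(x)\rangle\ge\langle x,v(x')\rangle$ for all $x,x'$. In that case the inequality is strict whenever $v(x)\ne v(x')$.*

*Proof.* For $v=g_f$, both inequalities follow by summing (1) along a correction path.

Conversely, put $f(S)=\max_{x'}\langle 1_S,v(x')\rangle$. If $S$ consists of the best $|S|$ items under $x$, then $1_S$ is a limit of vectors ranked like $x$. So $\langle1_S,v(x)\rangle=f(S)$, and hence $v=g_f$. Given $S,T$, choose $x$ for which $S\cap T$ and $S\cup T$ are both such top sets. Then
$$f(S\cap T)+f(S\cup T)=\langle 1_S+1_T,v(x)\rangle\le f(S)+f(T).\qquad\square$$

**Lemma 3.3.** *Consider a strict Bayesian SOC or strictly affiliated structure, and a signal with $x_i>x_j$. Let $F(Y)$ be bounded. Suppose that swapping coordinates $i,j$ for a single peer with $y_{n,i}>y_{n,j}$ never increases $F$. Then*
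$$\mathbb E[F(Y)\mid x]\ge\mathbb E[F(\sigma_{ij}Y)\mid x].$$
*The inequality is strict if $F(Y)>F(\sigma_{ij}Y)$ whenever all peers rank $i$ first and $j$ last.*

We also need a supply of information structures. Let $\Pi$ be the set of rearrangements of $(l-\frac{M+1}2)_{l\in[M]}$. A positive probability vector $b$ on $\Pi$ is *aligned* with $x$ if $b(\theta)>b(\sigma_{ij}\theta)$ whenever $\theta$ and $x$ agree at $(i,j)$.

Every such $b$ is a posterior. Take $\theta$ uniform on $\Pi$, let $x^0\in\Pi$ be ranked like $x$, and define a channel on $\Pi$ by $k(\pi x^0\mid\pi\theta)=b(\theta)$. Draw a ranking from $k(\cdot\mid\theta)$, and form the signal by arranging $M$ independent Gaussians in that order. This signal satisfies Definition 2.1, and the posterior at every signal ranked like $x$ is $b$. We call $k$ a *rank channel*.

*Proof of Theorem 3.1.* (1)⇒(2). Fix rank channels for the peers, and let $\bar U(r,\theta)=\mathbb E[U(r)\mid\theta]$. For small $c\in\mathcal D$, the belief $b_c(\theta)=(1+\langle c,\theta\rangle)/M!$ is aligned with $c$. Under this belief, report $r$ earns
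$$\alpha_r+\langle c,v_r\rangle,\qquad \alpha_r=\frac1{M!}\sum_{\theta\in\Pi}\bar U(r,\theta),\qquad v_r=\frac1{M!}\sum_{\theta\in\Pi}\bar U(r,\theta)\,\theta. \tag{2}$$
For every $x$ ranked like $c$, the report $\Gamma(x)$ is the unique maximizer. So $\Gamma$ depends only on the ranking.

Letting $c\to0$ within each ranking shows that every $\alpha_r$ is maximal, so all the $\alpha_r$ are equal. Therefore $\langle c,v_{\Gamma(c)}\rangle>\langle c,v_r\rangle$ for $r\ne\Gamma(c)$, and by scaling this holds for all $c\in\mathcal D$. In particular the $v_r$ are distinct. By Lemma 3.2, $x\mapsto v_{\Gamma(x)}$ is the greedy map of a submodular function.

(2)⇒(3). In Algorithm 1,
$$\Pr[U(v)\ge w\mid x]=\langle v,p\rangle/f([M]),\qquad p_i=\Pr[z_i\ge w\mid x].$$
If $\min z<w\le\max z$, then Lemma 3.3 with $F=1[z_i\ge w]$ shows that $p$ is strictly ranked like $x$. By Lemma 3.2, $g_f(p)=g_f(x)$ is the unique best report. For other $w$, the probability does not depend on $v$.

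(3)⇒(1) is immediate. $\square$

By the strictness in Lemma 3.2, $g_{f+f'}$ is equivalent to the pair $(g_f,g_{f'})$, so elicitable reports can be combined. In particular, every agent can report $g_f$ together with her favorite item. All agents then use one format and all receive SDT incentives.

The theorem excludes absolute grades, since elicitable targets depend only on the ranking. It also excludes some partial orders. Consider "compare items 1 and 2, and if 1 wins, also compare 3 and 4". When 3 and 4 are the two best items, (1) says that whether their swap changes the report cannot depend on the order of 1 and 2. So this target is not elicitable.

**Corollary 3.4.** *Suppose the partition induced by $\Gamma$ is invariant under relabeling the items. Then $\Gamma$ satisfies the conditions of Theorem 3.1 if and only if it is equivalent to a bucket order.*

*Proof.* Let $\Gamma$ be equivalent to $g_f$, and let $\bar f$ be the average of all relabelings of $f$. Each relabeling induces the same partition, so $\bar f$ does too. Since $\bar f(S)$ is a concave function of $|S|$, the map $g_{\bar f}$ is a bucket order. Conversely, every bucket order is the greedy map of a concave function of $|S|$. $\square$

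### 3.2 Summing Scores over Peers

Algorithm 1 scores one item. The Kendall tau mechanism of [1] instead scores every comparison against every peer:
$$U(v)=\sum_{n=1}^m\tau(v,z_n),\qquad \tau(v,z)=\sum_{i<j}\operatorname{sgn}(v_i-v_j)\operatorname{sgn}(z_i-z_j). \tag{3}$$

A *flag matroid* is a sequence of matroids on $[M]$ whose greedy bases are nested, $B_1(x)\subseteq\dots\subseteq B_d(x)$, for every $x$. Its target is this chain, encoded as $v=\sum_\ell 1_{B_\ell(x)}$. Bucket orders come from uniform matroids. Another example is the best shortlist of a given size subject to quotas on disjoint groups.

**Theorem 3.5.** *For every flag matroid target, mechanism (3) is SDT under every strict Bayesian SOC structure and every strictly affiliated structure.*

*Conversely, let $m\ge2$, and let $u(r,y)$ be any function of a report and a peer's ranking. If $\sum_n u(r,y_n)$ is SDT for $\Gamma$ under every strict Bayesian SOC structure, then $\Gamma$ is equivalent to a flag matroid target.*

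The converse rests on the following description of ties.

**Lemma 3.6.** *Let $U(r,Y)$ be a deterministic function of the report and the peers' rankings that is weakly SDT under every strict Bayesian SOC structure. Let $r,r'$ be the truthful reports at two rankings that differ by swapping adjacent items $i,j$. Then for every $Y$, as multisets,*
$$\{U(r,Y),\,U(r,\sigma_{ij}Y)\}=\{U(r',Y),\,U(r',\sigma_{ij}Y)\}.$$

*Proof of Theorem 3.5.* The vector $v$ is the greedy vector of the sum of the rank functions. Since the bases are nested and have fixed sizes, all these vectors are rearrangements of one another. By (1), a correction step that changes the report therefore replaces $\sigma v$ by $v$, where $\sigma=\sigma_{ij}$, $x_i>x_j$ and $v_i>v_j$. We have
$$\begin{aligned}\tau(v,z)-\tau(v,\sigma z)={}&2\operatorname{sgn}(z_i-z_j)\\&+\sum_{l\ne i,j}\big(\operatorname{sgn}(v_i-v_l)-\operatorname{sgn}(v_j-v_l)\big)\big(\operatorname{sgn}(z_i-z_l)-\operatorname{sgn}(z_j-z_l)\big).\end{aligned}$$
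This is zero if $z_i=z_j$ and positive if $z_i>z_j$. Also $\tau(\sigma v,z)=\tau(v,\sigma z)$. Lemma 3.3 with $F=1[U(v)\ge w]$ shows that the step weakly improves the payment distribution. With $F=U(v)$, it shows that the step strictly improves the mean. Composing the steps proves SDT.

For the converse, $\Gamma$ depends only on the ranking by Theorem 3.1. Take $r\ne r'$ as in Lemma 3.6, and put
$$A(y)=u(r',y)-u(r,y),\qquad B(y)=u(r',y)-u(r,\sigma y).$$
By the lemma, every $Y$ satisfies $\sum_nA(y_n)=0$ or $\sum_nB(y_n)=0$. Strictness gives a $y$ with $A(y)\ne0$, and the profile $(y,\dots,y)$ forces $B(y)=0$. Suppose that $B(y')\neq0$ for some $y'$. Then likewise $A(y')=0$, so both sums are nonzero at $(y,y',\dots,y')$. This is a contradiction.

Hence $u(r',y)=u(r,\sigma y)$ for all $y$, and the greedy vectors in (2) satisfy $v_{r'}=\sigma v_r$.

For each value $t$ appearing in these vectors, let $C_t(x)=\{l:(v_{\Gamma(x)})_l\ge t\}$. A correction step either fixes $v$ or, by (1), transposes two entries and gives the larger one to $i$. It thus changes $1_{C_t}$ by $0$ or $e_i-e_j$. By Lemma 3.2, $1_{C_t}$ is the greedy map of a submodular function. All its marginal values are $0$ or $1$, so it is a matroid rank function. The sets $C_t(x)$ are nested and together are equivalent to $\Gamma(x)$. $\square$

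## 4 The Price of Stochastic Dominance

Theorem 3.5 rules out sums of peer scores beyond flag matroids. It leaves open whether some other mechanism improves on Algorithm 1. We now show that for one simple target, none does by more than a constant factor.

Let $M=2K$ with $K\ge5$. The agent fills $K$ slots with her best items. One item $\star$ takes two slots, or one if only one remains. Each of the other, *ordinary*, items takes one slot. This *budget target* is $g_f$ for
$$f(S)=\min\{K,\ |S|+1[\star\in S]\}.$$

**Theorem 4.1.** *Consider the Thurstone model with fixed peer noise levels. Measure sensitivity at $\eta_0$, and let $I\subset(0,\infty)$ be any open interval containing $\eta_0$. The following hold with constants depending only on $\eta_0$ and $\eta_1$.*

1. *The top-$K$ target has an SDT mechanism, and the budget target has a truthful mechanism, each with sensitivity $\Omega(\sqrt M)$. Both use one peer and keep their guarantees under all strict Bayesian SOC structures. No mechanism exceeds $O(\sqrt M)$.*
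2. *Every mechanism that is weakly SDT for the budget target for all $\eta\in I$ has sensitivity $O(1)$, even with verification and any number of peers. Algorithm 1 attains $\Omega(1)$.*

**Proof overview.** We identify a budget report with its set $A$ of selected ordinary items. Then $|A|$ is $K-2$, $K-1$ or $K$, according as $\star$ is ranked before, at or after position $K$. Ties between $\star$ and an ordinary item give linear equations among payment distributions (Lemma 4.2). These equations force the distribution to be affine in $A$ for each size of $A$ (Lemma 4.3). An affine distribution can respond only to events about two items, and such events carry bounded information about $\eta$ (Lemma 4.4). The lemmas are proved in Appendix B.

Let $L_A(\theta)$ be the law of the payment given report $A$ and state $\theta$, averaged over the peers' signals and the mechanism's randomness. It does not depend on $\eta$.

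**Lemma 4.2.** *Under the hypothesis of part 2, let $|A|\in\{K-2,K-1\}$, let $i\notin A$ be ordinary, and let $\sigma=\sigma_{\star i}$. For almost every $\theta$,*
$$L_A(\theta)+L_A(\sigma\theta)=L_{A+i}(\theta)+L_{A+i}(\sigma\theta).$$

A function on the $k$-subsets of a set is *affine* if it has the form $T\mapsto c+\sum_{t\in T}w_t$.

**Lemma 4.3.** *Let $\mathcal V$ have $2K$ elements. Let real numbers $F(a;T)$ be given for $T\subset\mathcal V$ with $|T|\in\{K-2,K-1,K\}$ and $a\in\mathcal V\setminus T$. Suppose that*
$$F(a;T)+F(b;T)=F(a;T+b)+F(b;T+a) \tag{4}$$
*whenever $|T|\in\{K-2,K-1\}$ and $a,b\notin T$ are distinct. Then $F(a;\cdot)$ is affine on the sets of each size, for every $a$.*

Put $\beta=\eta^{-1/2}$. The signal has the same ranking as $X=\beta\theta+\xi$. The derivative in $\beta$ of the log-likelihood of $X$ given $\theta$ is $S=\langle\theta,\xi\rangle$, which has mean $0$ and variance $M$. So for a bounded truthful payment $U$,
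$$\frac{d}{d\beta}\mathbb E[U]=\mathbb E[VS],\qquad V=U-\mathbb E[U]. \tag{5}$$

A *two-item event* specifies, for $\star$ and for one ordinary item, whether each is among the best $h$ items under $X$. Here $h\in\{K-1,K\}$.

**Lemma 4.4.** *There are an absolute constant $C$ and a function $G$ with $\mathbb E[G(\theta)^2]\le C$ such that every two-item event $E$ satisfies*
$$\big|\mathbb E[S1_E\mid\theta]\big|\le\beta^{-1}G(\theta)\sqrt{\Pr[E\mid\theta]}.$$

**Lemma 4.5.** *Let $f$ be submodular, with $g_f(x)\in[0,2]^M$ and with $\langle x,g_f(x)\rangle$ at least the sum of the $K$ largest entries of $x$, for all $x$. Let $\bar f$ be the average of the relabelings of $f$. In the Thurstone model, $U=\langle g_f(x),g_{\bar f}(y_1)\rangle$ has $\operatorname{Var}U=O(M)$ and $-\frac d{d\eta}\mathbb E[U]=\Omega(M)$.*

*Proof of Theorem 4.1.* Both targets satisfy the hypothesis of Lemma 4.5. Let the peer report the bucket order $z=g_{\bar f}(y_1)$, and pay $\langle v,z\rangle$. This has sensitivity $\Omega(\sqrt M)$. It is truthful by Lemma 3.2, because $\mathbb E[z\mid x]$ is strictly ranked like $x$ by Lemma 3.3. For top-$K$ sets, $\tau(v,z)=M\langle v,z\rangle-K^2$, so it is SDT by Theorem 3.5.

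The bound $O(\sqrt M)$ follows from (5) and Cauchy–Schwarz. With the same $z$, Algorithm 1 pays in $[0,2]$ and has mean $\mathbb E\langle v,z\rangle/K$, so its sensitivity is $\Omega(1)$.

It remains to prove the upper bound in part 2.

*Step 1: the payment law is affine.* Precede the mechanism by a uniformly random relabeling of the ordinary items. This preserves weak SDT and the law of the truthful payment for every $\eta$. We may therefore assume that $L_{\pi A}(\pi\theta)=L_A(\theta)$ for all such relabelings $\pi$.

Fix $\theta\in\mathcal D$ such that Lemma 4.2 holds at all its rearrangements, as it does for almost every $\theta$. Let $\mathcal V$ be the set of entries of $\theta$. On rearrangements $\theta'$, the law $L_A(\theta')$ depends only on $a=\theta'_\star$ and $T=\{\theta'_i:i\in A\}$. The mass it gives to any fixed Borel set satisfies (4). By Lemma 4.3, this mass is affine in $A$ for each size $k$.

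Fix $k\in\{K-2,K\}$. Let the probability measure $\nu$ be the average of $L_A(\theta)$ over $|A|=k$, and let $q_A=dL_A(\theta)/d\nu$. Affinity is a finite system of linear equations. So for $\nu$-almost every payment $u$, the function $A\mapsto q_A(u)$ is affine and nonnegative, with average $1$.

*Step 2: reduction to two-item events.* For such a $u$, write $q_A(u)=c+\sum_{i\in A}w_i$. Let $A^*$ contain $k$ items of smallest weight, and let $t$ be the largest weight in $A^*$. Then
$$q_A(u)=q_{A^*}(u)+\sum_{i\notin A^*}(w_i-t)1[i\in A]+\sum_{i\in A^*}(t-w_i)1[i\notin A].$$
All coefficients are nonnegative. The constant term can be absorbed using $1=1[i\in A]+1[i\notin A]$.

The events $\{|A|=k,\ i\in A\}$ and $\{|A|=k,\ i\notin A\}$ are two-item events, with $h=K-1$ if $k=K-2$ and $h=K$ if $k=K$. Thus
$$1[|A|=k]\,q_A(u)=\sum_Ec_E1_E,\qquad c_E\ge0,$$
where the sum is over these events. Since $K\ge5$, each of them holds for at least a third of the $k$-sets. Averaging over the $k$-sets gives $\sum_Ec_E\le3$.

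*Step 3: the derivative.* Let $p(u)=\sum_Ec_E\Pr[E\mid\theta]$. Given $\theta$, this is the $\nu$-density of the payment on the event $|A|=k$. By Lemma 4.4 and Cauchy–Schwarz,
$$\big|\mathbb E\big[S\,1[|A|=k]\,q_A(u)\mid\theta\big]\big|\le\beta^{-1}G(\theta)\sqrt{3p(u)}.$$
Multiply by $|u-\mathbb E[U]|$ and integrate against $\nu$. The payment is independent of $\xi$ given $(\theta,A)$, and $\nu$ has total mass one, so
$$\big|\mathbb E\big[VS\,1[|A|=k]\mid\theta\big]\big|\le\beta^{-1}G(\theta)\sqrt{3\,\mathbb E[V^2\mid\theta]}.$$
Averaging over $\theta$, each of $k=K-2$ and $k=K$ contributes at most $\beta^{-1}\sqrt{3C}\,\mathrm{sd}(U)$ to (5).

The remaining case $|A|=K-1$ means that $\star$ has position $K$. The items are exchangeable and $S$ is symmetric in them, so $\mathbb E\big[S^2\,1[|A|=K-1]\big]=\mathbb E[S^2]/M=1$. This case contributes at most $\mathrm{sd}(U)$.

Since $|d\beta/d\eta|=\frac12\eta^{-3/2}$, we conclude that
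$$|\mathrm{Sens}|\le\tfrac12\eta_0^{-3/2}\big(1+2\sqrt{3C\eta_0}\big).\qquad\square$$

## 5 Extension to Finite Signals

The lower bound uses signals that are arbitrarily close to a tie. We now show that an incentive margin removes the price.

In this section we use the model of [2]. On each of $M$ tasks, the agent's and the peer's signals are drawn independently from a law $P$ on a finite set. The designer knows a class $\mathcal P$ containing $P$. A strategy $\alpha$ is a stochastic matrix applied independently to each of the agent's signals. Truthfulness and SDT are the weak inequalities for the ex ante payment, required for all $\alpha$ and all $P\in\mathcal P$. Payments have finite variance. Sensitivity is measured along a differentiable family $P_\eta$, at a point of full support.

Let $\delta_P(\alpha)$ be the probability of a misreport on one task. A mechanism has *margin* $\gamma>0$ if every $\alpha$ loses at least $\gamma\delta_P(\alpha)$ in expectation, for every $P\in\mathcal P$. For example, the quadratic scoring rule has a margin on a neighborhood of any full-support law whose signals induce distinct posteriors. Correlated Agreement [17] has a margin when its sign pattern is known and has distinct rows, and the correlations are bounded away from zero.

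**Theorem 5.1.**

1. *Let a mechanism for $k$ tasks pay in $[0,1]$ and have margin $\gamma$. Run it on any number of disjoint blocks, sum the payments, and add one independent Laplace variable of scale $k/\gamma$. The resulting mechanism is SDT.*
2. *Suppose some bounded mechanism has a margin on $\mathcal P$. Let $s_M^{\rm tr}$ and $s^{\rm sd}_M$ be the suprema of sensitivity over truthful and over SDT mechanisms for $M$ tasks. Then $s^{\rm sd}_M/\sqrt M$ and $s^{\rm tr}_M/\sqrt M$ converge to the same finite limit.*

*Proof.* For part 1, put $g=\gamma/k$, and let $Z$ have density $\frac g2e^{-g|z|}$. Couple the truthful and deviating payments $W,W'$ of one block so that they coincide unless a misreport occurs. That event has probability at most $k\delta_P(\alpha)$. We may assume the probability is positive. Writing $\mathbb E_*$ for expectation conditional on the event, we get
$$\mathbb E_*W'\le\mathbb E_*W-g\le(1-g)\mathbb E_*W\le e^{-g}\,\mathbb E_*W.$$
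Fix $w$, and let $H(s)=\Pr[s+Z\ge w]-\Pr[Z\ge w]$. On $[0,1]$ its derivative lies in $[c,ce^g]$ for some $c>0$. Hence
$$\mathbb E_*H(W')\le ce^g\,\mathbb E_*W'\le c\,\mathbb E_*W\le\mathbb E_*H(W).$$
So $W+Z$ dominates $W'+Z$. Adding an independent variable preserves dominance. We can therefore make the blocks truthful one at a time, using the same $Z$ at every step.

For part 2, the Cramér–Rao inequality bounds $s^{\rm tr}_M/\sqrt M$. Let $u_0$ be a bounded mechanism with a margin, on $k_0$ tasks. Let $u$ be any truthful mechanism on $k\ge k_0$ tasks with positive sensitivity. Averaging over its internal randomness preserves truthfulness and does not lower sensitivity, so we may assume that $u$ is bounded.

For $\varepsilon>0$, the mechanism $u+\varepsilon u_0$ has a margin. Rescale it and apply part 1 with $\lfloor M/k\rfloor$ blocks. The added variance does not depend on $M$, so
$$\liminf_M s^{\rm sd}_M/\sqrt M\ \ge\ \mathrm{Sens}(u+\varepsilon u_0)/\sqrt k .$$
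Letting $\varepsilon\to0$ and taking suprema over $u$ and $k$ gives
$$\liminf_M s^{\rm sd}_M/\sqrt M\ \ge\ \sup_{k\ge k_0}s^{\rm tr}_k/\sqrt k\ \ge\ \limsup_Ms^{\rm tr}_M/\sqrt M.$$
Since $s^{\rm sd}_M\le s^{\rm tr}_M$, the claim follows. $\square$

## 6 Discussion and Future Work

With rich signals, the report format determines which incentives are available. Submodular formats can be elicited, and flag matroid formats can be elicited by plain agreement. Between the two, stochastic dominance can cost the entire benefit of averaging over items.

Theorem 4.1 concerns exact dominance for a fixed format, and it suggests asking for slightly more than is needed. The bucket order with tier sizes $(K-1,1,K)$ determines the budget report. It is the greedy map of $\bar f$, so by Lemma 4.5 the payment $\langle v,z\rangle$ has sensitivity $\Omega(\sqrt M)$. The proof of Theorem 3.5 shows that this payment is SDT, because $\langle v,z\rangle-\langle v,\sigma_{ij}z\rangle=(v_i-v_j)(z_i-z_j)$.

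Several limitations remain. The necessity results in Section 3 use the whole Bayesian SOC class, and a narrower class may permit more targets. Theorem 5.1 needs a margin. We have not determined the best SDT sensitivity of every submodular target. Finally, all our guarantees are unilateral and do not address coordination on cheap signals.

## Appendix A: Proofs and Details for Section 3

*Proof of Lemma 3.3.* Write $\sigma=\sigma_{ij}$. Condition on $x$ and on the unordered pairs $\{y_n,\sigma y_n\}$, which [1] calls the magnitude. What remains random is the vector of signs $a_n=\operatorname{sgn}(y_{n,i}-y_{n,j})$. Let $Q$ be its conditional law. Now $F$ is a nondecreasing function $F(a)$, and $F(\sigma Y)=F(-a)$. We claim that if this function is nonconstant, then
$$\sum_aQ(a)\big(F(a)-F(-a)\big)>0. \tag{6}$$
In both models, the event that all peers rank $i$ first and $j$ last has positive probability given $x$. So the claim proves the lemma.

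*Bayesian SOC.* Let $W_\theta(a)$ be the product of the peers' likelihoods at the signs $a$. Pairing $\theta$ with $\sigma\theta$ shows that the left side of (6) is a positive multiple of
$$\int_{\theta_i>\theta_j}\big(P(x\mid\theta)-P(\sigma x\mid\theta)\big)\sum_aW_\theta(a)\big(F(a)-F(-a)\big)\,d\mu(\theta).$$
The first factor is positive. Under the normalized weights $W_\theta$, the signs are independent and each equals $1$ with probability above $1/2$. So $a$ can be coupled with a copy $a'$ of $-a$ so that $a\ge a'$ always, and $(a,a')=(\mathbf 1,-\mathbf 1)$ with positive probability. Since $F(\mathbf 1)>F(-\mathbf 1)$, the inner sum is positive.

*Affiliation.* Let $y^a\in\mathbb R^m$ list the peers' signals for item $i$ under the signs $a$. Its $n$th entry is an increasing function of $a_n$, and
$$Q(a)\propto p(x_i,y^a)\,p(x_j,y^{-a}).$$
The law $Q^-(a)=Q(-a)$ is log-supermodular, because both factors are. The ratio
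$$R(a)=\frac{Q(a)}{Q^-(a)}=\frac{p(x_i,y^a)}{p(x_j,y^a)}\cdot\frac{p(x_j,y^{-a})}{p(x_i,y^{-a})}$$
is strictly increasing in each sign. So $R-\varepsilon F$ is nondecreasing for small $\varepsilon>0$. The FKG inequality [18] says that nondecreasing functions have nonnegative covariance under a log-supermodular law. The left side of (6) equals $\operatorname{Cov}_{Q^-}(F,R)$, which is therefore at least $\varepsilon\operatorname{Var}_{Q^-}F>0$. $\square$

*Proof of Lemma 3.6.* Write $\sigma=\sigma_{ij}$. Fix a threshold $w$ and rank channels $k_1,\dots,k_m$ for the peers. Put
$$\Delta(Y)=1[U(r,Y)\ge w]-1[U(r',Y)\ge w],\qquad D(\theta)=\sum_{Y\in\Pi^m}\Delta(Y)\prod_nk_n(y_n\mid\theta).$$
Choose a small vector $c$ with $c_i=c_j$ that orders every other pair strictly, as the two rankings do. Let $h$ be a $\sigma$-invariant function on $\Pi$ with sum zero, and set
$$b_\delta(\theta)=\frac{1+\langle c+\delta(e_i-e_j),\theta\rangle+h(\theta)}{M!}.$$
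Take $h$ and $\delta$ small compared with the nonzero gaps of $c$. Then $b_\delta$ is aligned with one ranking for $\delta>0$ and with the other for $\delta<0$. Weak SDT on both sides gives $\sum_\theta b_0(\theta)D(\theta)=0$ in the limit.

As $h$ varies, the vectors $b_0$ span the $\sigma$-invariant functions. Hence for every $\theta$,
$$0=D(\theta)+D(\sigma\theta)=\sum_Y\big(\Delta(Y)+\Delta(\sigma Y)\big)\prod_nk_n(y_n\mid\theta).$$
For fixed $\theta$, each $k_n(\cdot\mid\theta)$ can independently be any probability vector aligned with $\theta$. These vectors form a nonempty open subset of the simplex, so they span $\mathbb R^\Pi$. By multilinearity, $\Delta(Y)+\Delta(\sigma Y)=0$ for every $Y$. As $w$ was arbitrary, the two multisets coincide. $\square$

## Appendix B: Proofs and Details for Theorem 4.1

*Proof of Lemma 4.2.* Fix a rational $w$, and let $D(\theta)$ be the mass that $L_A(\theta)-L_{A+i}(\theta)$ gives to $[w,\infty)$. Let $H=\{x:x_\star=x_i\}$. Let $O\subset H$ be the relatively open cone on which the entries in $A$ exceed $x_\star=x_i$ and all other entries are smaller.

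Each point of $O$ is a limit of signals with truthful report $A$, and also of signals with truthful report $A+i$. The posterior density is proportional to
$$\exp\Big(\frac{\langle x,\theta\rangle}{\eta}-\frac{1+\eta}{2\eta}|\theta|^2\Big),$$
so $\mathbb E[D(\theta)\mid x]$ is continuous in $x$. Weak SDT therefore makes it zero for all $x\in O$ and $\eta\in I$. These posteriors are $\sigma$-invariant, so $D+D\circ\sigma$ also has mean zero under them.

Let $\theta_H$ be the orthogonal projection of $\theta$ on $H$. The posteriors form an exponential family with sufficient statistic $(\theta_H,|\theta|^2)$, and their natural parameters fill an open subset of $H\times\mathbb R$. Such a family is complete [19, Theorem 4.3.1]: a function of the statistic with mean zero throughout the family vanishes almost everywhere. The statistic determines $\theta$ up to $\sigma$, so $D+D\circ\sigma$ is a function of it and vanishes almost everywhere. Taking all rational $w$ proves the lemma. $\square$

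*Proof of Lemma 4.3.* We first show that, for each of the three sizes and all distinct $a,p,p',q,q'\notin Q$,
$$F(a;Q+p+q)+F(a;Q+p'+q')=F(a;Q+p+q')+F(a;Q+p'+q). \tag{7}$$

*Size $K-1$.* Fix $Q$ of size $K-3$ and five elements outside it. We omit $Q$ from the notation, so $F(e;ab)$ means $F(e;Q+a+b)$.

The Petersen graph has the pairs of these five elements as vertices, and joins disjoint pairs. Label the edge $\{ab,cd\}$ by the remaining element $e$, and give it the value
$$H(ab,cd)=F(e;ab)+F(e;cd).$$
Equation (7) says that $H$ depends only on the label.

Let $\Lambda H$ assign to each edge the sum of $H$ over the four adjacent edges. For $\{ab,cd\}$ these are $\{cd,be\}$, $\{cd,ae\}$, $\{ab,de\}$ and $\{ab,ce\}$, with labels $a,b,c,d$. Thus
$$\begin{aligned}\Lambda H(ab,cd)={}&[F(a;cd)+F(b;cd)]+[F(c;ab)+F(d;ab)]\\&+[F(a;be)+F(b;ae)]+[F(c;de)+F(d;ce)].\end{aligned}$$
Applying (4) to each bracket turns this into
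$$F(a;bcd)+F(b;acd)+F(c;abd)+F(d;abc)+F(a;e)+F(b;e)+F(c;e)+F(d;e),$$
which depends only on the label $e$.

The operator $\Lambda$ maps the space of functions of the label into itself. It is also invertible. Indeed, if $N$ is the vertex–edge incidence matrix, then $\Lambda=N^\top N-2I$, while $NN^\top-3I$ is the adjacency matrix of the Petersen graph. The latter has eigenvalues $3,1,-2$, so $\Lambda$ has eigenvalues $4,2,-1,-2$. Hence $\Lambda^{-1}$ also preserves that space, and $H$ depends only on the label.

*Size $K-2$.* Choose two elements $b,c$ outside $Q\cup\{a,p,p',q,q'\}$. For each of the four sets $T$ in (7), equation (4) gives the three pairwise sums of $F(a;T)$, $F(b;T)$ and $F(c;T)$. Solving expresses $F(a;T)$ as a fixed linear combination of terms $F(s;T+t)$ with distinct $s,t\in\{a,b,c\}$. Each such term satisfies (7) by the previous case.

*Size $K$.* Choose two elements $b,c\in Q$, and write each set in (7) as $T+b+c$. Equation (4) gives the three pairwise sums of $F(a;T+b+c)$, $F(b;T+a+c)$ and $F(c;T+a+b)$ in terms of the values $F(s;T+t)$ with distinct $s,t\in\{a,b,c\}$. These sets have size $K-1$, and we conclude in the same way.

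*Affinity.* Fix $a$ and a size $k$. By (7), the difference $F(a;R+p)-F(a;R+p')$ is unchanged when one element of $R$ is exchanged. It is therefore a number $d(p,p')$ independent of $R$. Choosing $R$ to avoid three given elements shows that $d(p,p')+d(p',p'')=d(p,p'')$. So $d(p,p')=w_p-w_{p'}$ for some weights. Then $F(a;T)-\sum_{t\in T}w_t$ is invariant under exchanges, and hence constant. $\square$

*Proof of Lemma 4.4.* Until the last paragraph, all expectations are conditional on $\theta$. Let $\phi$ and $\Phi$ be the standard Gaussian density and distribution function. Suppose $E$ concerns $\star$ and $i$, and view $1_E$ as a function of the set of the best $h$ items.

For any item $l$, let $o(l)$ be the $h$th best among the other items, and let $T_l$ be the best $h-1$ among them. Put
$$s_l=\beta\theta_l-X_{o(l)},\qquad \Delta_l=1_E(T_l+l)-1_E(T_l+o(l)).$$
Neither depends on $\xi_l$. The top set is $T_l+l$ if $\xi_l>-s_l$, and $T_l+o(l)$ otherwise. Integrating over $\xi_l$ gives
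$$\mathbb E[\xi_l1_E]=\sum_{j\ne l}J_{lj},\qquad J_{lj}=\mathbb E\big[\Delta_l\,\phi(s_l)\,1[o(l)=j]\big].$$
Let $T(t)$ be the set of items other than $l,j$ whose entries of $X$ exceed $t$. Conditioning on $X_j=t$ gives
$$J_{lj}=\int\phi(t-\beta\theta_l)\phi(t-\beta\theta_j)\,\mathbb E\Big[1[|T(t)|=h-1]\big(1_E(T(t)+l)-1_E(T(t)+j)\big)\Big]dt.$$
So $J_{lj}=-J_{jl}$, and $J_{lj}=0$ unless $\{l,j\}$ meets $\{\star,i\}$. Therefore
$$\big|\mathbb E[S1_E]\big|=\Big|\sum_{l<j}(\theta_l-\theta_j)J_{lj}\Big|\le\sum_{l\in\{\star,i\}}\mathbb E\big[|\Delta_l|\,\phi(s_l)\,|\theta_l-\theta_{o(l)}|\big]. \tag{8}$$

When $\Delta_l\ne0$, the event $E$ holds for all $\xi_l$ on one side of $-s_l$. Hence $\mathbb E[|\Delta_l|\Phi(-|s_l|)]\le\Pr[E]$. Also $\beta(\theta_l-\theta_{o(l)})=s_l+\xi_{o(l)}$. By the Mills ratio bound $\phi(s)/\Phi(-|s|)\le1+|s|$, the constant
$$C_0=\sup_s\frac{(1+s^2)\phi(s)^2}{\Phi(-|s|)}$$
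is finite. Using $(s+\xi)^2\le(1+s^2)(1+\xi^2)$ and Cauchy–Schwarz, each of the two terms in (8) is at most
$$\beta^{-1}\sqrt{\Pr[E]}\,\sqrt{C_0\,\mathbb E[1+\xi_{o(l)}^2]}.$$
The item $o(l)$ has overall position $K-1$, $K$ or $K+1$. Let $W$ be one plus the sum of $\xi_j^2$ over the items in these three positions. The stated inequality then holds with $G(\theta)^2=4C_0\,\mathbb E[W\mid\theta]$.

It remains to bound the unconditional mean of $W$. Write $\xi=a\zeta+b\zeta'$, where $\zeta=X/\sqrt{1+\beta^2}$ and $\zeta'$ are independent standard Gaussian vectors and $a^2+b^2=1$. If $j$ is in one of the three positions, then at least $K-1$ entries of $\zeta$ have absolute value at least $|\zeta_j|$. So $\zeta_j^2\le|\zeta|^2/(K-1)$, which has mean at most $3$. Thus $\mathbb E[W]\le10$, and we may take $C=40C_0$. $\square$

*Proof of Lemma 4.5.* By (1), moving one item in a ranking changes its greedy entry in one direction and all other entries in the opposite direction, keeping the sum fixed. The greedy vector therefore changes by at most $4$ in $\ell_1$ norm. Replacing one of the $M$ independent pairs $(x_l,y_{1,l})$ thus changes $U$ by at most $16$. The Efron–Stein inequality [20] gives $\operatorname{Var}U\le128M$.

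Let $g=g_{\bar f}$. By exchangeability, $\mathbb E[U]=\mathbb E\langle g(\zeta),g(\zeta')\rangle$, where $\zeta,\zeta'$ are standard Gaussian vectors with coordinatewise correlation $\rho=((1+\eta)(1+\eta_1))^{-1/2}$. The Hermite expansion gives $\mathbb E[U]=\sum_{d\ge0}a_d\rho^d$, where $a_d\ge0$ is the squared norm of the degree-$d$ part of $g$. Moreover,
$$a_1\ge\sum_l\big(\mathbb E[\zeta_l\,g(\zeta)_l]\big)^2\ge\frac{\big(\mathbb E\langle\zeta,g(\zeta)\rangle\big)^2}{M}.$$
The inner product is at least the sum of the $K$ largest entries of $\zeta$, and hence at least the sum of the maxima of $K$ disjoint pairs. Each maximum has mean $1/\sqrt\pi$. So $a_1\ge M/(4\pi)$, and
$$-\frac d{d\eta}\mathbb E[U]\ \ge\ \frac{\rho}{2(1+\eta)}\cdot\frac M{4\pi}.\qquad\square$$
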